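# A short proof of the regret bound for matching-based policy learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yan proved that maximizing a bias-corrected nearest-neighbor matching estimator over a policy class of VC dimension $d$ gives regret of order $\sqrt{d/n^{1-1/q}}$ for every $q>1$. We give a short, elementary proof. Matching and bias correction together form a single linear map. This map reproduces polynomials, and counting sample points in a grid shows that its norm is $O(\log n)$. A union bound finishes the proof. We use no chaining, no Talagrand inequality, and no earlier result on matching or series estimation. The argument also reduces the loss $n^{1/(2q)}$ to $(\log n)^{3/2}$.

## 1. Setting and results

Let $(X_i,W_i,Y_i)$, $1\le i\le n$, be independent copies of $(X,W,Y)\in\mathbb R^p\times\{0,1\}\times\mathbb R$. The units with $W_i=w$ form *arm* $w$, and $(X_i,W_i)_{i\le n}$ is the *design*. For a measurable policy $\pi:\mathbb R^p\to\{0,1\}$, put
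$$
\mu_w(x)=E[Y\mid X=x,W=w],\qquad \tau=\mu_1-\mu_0,\qquad G(\pi)=E[\pi(X)\tau(X)].
$$
Under consistency and unconfoundedness, the value of $\pi$ is $E\mu_0(X)+G(\pi)$. Its regret relative to a class $\Pi$ is therefore $R(\pi)=\sup_\Pi G-G(\pi)$. We take $\Pi$ countable, with VC dimension $1\le d<\infty$. (If $d=0$, the regret is zero.)

**The estimator.** Fix the number of matches $M$. If $W_i=w$, let $J_w(i)=\{i\}$. Otherwise let $J_w(i)$ consist of the $M$ units of arm $w$ nearest to $X_i$ in the sample Mahalanobis distance.

Let $\mathcal P$ be the span of the first $K=K_n$ monomials, listed by nondecreasing total degree. Let $\hat\mu_w\in\mathcal P$ be a least-squares fit to the outcomes in arm $w$. The bias-corrected imputations of Abadie and Imbens [2] are
$$
\tilde Y_i(w)=\frac1{|J_w(i)|}\sum_{j\in J_w(i)}\bigl\{Y_j+\hat\mu_w(X_i)-\hat\mu_w(X_j)\bigr\}.
$$
The learned policy $\hat\pi$ is any maximizer over $\Pi$ of
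$$
\hat G(\pi)=\frac1n\sum_{i=1}^n\pi(X_i)\bigl\{\tilde Y_i(1)-\tilde Y_i(0)\bigr\}.
$$
This is the policy of Li and Yan [7], whose objective is $2\hat G(\pi)$ minus a term not involving $\pi$.

**Assumptions.**

- **(A1)** The support of $X$ is a compact box, on which $X$ has a density bounded above and away from zero. The propensity score $\Pr(W=1\mid X)$ is bounded away from $0$ and $1$.
- **(A2)** $|Y|\le L$ almost surely. For some $B$, we have $|\partial^\alpha\mu_w|\le B^{|\alpha|}$ on the box for $w=0,1$ and all multi-indices $\alpha\ne0$.
- **(A3)** $K=O(n^v)$ for some $v<1/(p+2)$, and $K\ge(\log n)^p$ for large $n$.

Conditions (A1) and (A2) are among the hypotheses of [7]. Condition (A3) permits every exponent $v$ allowed there, since
$$
\min\Bigl\{\frac2{4p+3},\frac2{4p^2-p}\Bigr\}<\frac1{p+2}.
$$
The series length is written in [7] as "$K=O(n^v)$" with $v>0$. This must be read as a growth rate, such as $K\asymp n^v$, which (A3) covers. The Appendix shows that the regret bound can fail if $K$ grows too slowly.

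### The previous result

**Theorem A** (Li and Yan [7, Theorem 3]). *For all $\delta\in(0,1)$ and $q>1$ there is $N_{\delta,q}$ such that, for $n>N_{\delta,q}$, with probability at least $1-11\delta$,*
$$
R(\hat\pi)\lesssim \frac{L}{\sqrt{Mn^{1-1/q}}}\Bigl(\sqrt d+\sqrt{\tfrac{\log(1/\delta)}{M}}\Bigr)
+\frac{\bigl(\sqrt d+\sqrt{\log(1/\delta)}\bigr)\bigl(\sqrt{V^*}+L\bigr)}{\sqrt n}
+\frac{L\log(1/\delta)}{Mn^{1-1/q}},
\tag{1}
$$
*where $V^*=4\sup_{\pi,\pi'\in\Pi}E[\tau(X)^2(\pi(X)-\pi'(X))^2]$.*

As in [7], the threshold may also depend on the law of the data, on $M$, and on the sequence $K$.

The proof in [7] is the only one I know. It splits the error into six terms. To bound them it uses a uniform deviation lemma of Zhou, Athey and Wager [13], a maximal inequality for VC classes, a separate chaining argument, and Talagrand's inequality. It also imports two substantial results about matching:

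- bounds on all moments of the number of times a unit is matched [1, Lemma 3];
- a uniform bound on the error of the bias correction [2, Lemma A.2], which rests on convergence rates for series estimators [9].

Later work on fixed-$M$ matching, such as [5], concerns the average treatment effect rather than regret. For weighting estimators, the regret rate $\sqrt{d/n}$ is known [3, 6].

### What is new

We prove the following stronger statement without any of those inputs.

**Theorem 1.** *Assume (A1)–(A3). There are constants $C$ and $n_0$, independent of $\Pi$ and $\delta$, such that for $n\ge n_0$ and $\delta\in(0,1)$, with probability at least $1-2\delta-1/n$,*
$$
R(\hat\pi)\le CL\log n\,\sqrt{\frac{d\log n+\log(1/\delta)}{n}}.
\tag{2}
$$

*Theorem 1 implies Theorem A.* Choose $N_{\delta,q}\ge\max(n_0,3,1/\delta)$ so that $CM(\log n)^{3/2}\le n^{1/(2q)}$ for all $n>N_{\delta,q}$. For such $n$, the right side of (2) is at most the first term of (1). Thus (1) holds with implied constant $1$ and probability at least $1-3\delta$. ∎

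The simplification comes from Lemma 3 below, which treats matching and bias correction as one operator. We never need to show that $\hat\mu_w$ converges to $\mu_w$.

The ingredients have precedents. Lin and Han [8] study imputation through linear smoothers. Stone [10] controls nearest-neighbor averages by counting how often a point is a neighbor. Markov's polynomial inequality is a standard tool for discrete least squares; see Calvi and Levenberg [4]. The final union bound is that of Vapnik and Chervonenkis [12].

## 2. Proof of Theorem 1

Besides Taylor's theorem, we use five textbook facts.

- *Hoeffding.* If $E\xi=0$ and $|\xi|\le b$, then $Ee^{\theta\xi}\le e^{\theta^2b^2/2}$. In particular, an average of $n$ bounded i.i.d. variables deviates from its mean by a fixed amount with exponentially small probability.
- *Chernoff.* A binomial variable $N$ satisfies $\Pr(|N-EN|>EN/2)\le2e^{-EN/12}$.
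- *Sauer.* The class $\Pi$ has at most $(n+1)^d$ restrictions to any $n$ points.
- *Symmetrization* [11, Lemma 2.3.1]. For a countable, uniformly bounded class of functions $f$, independent random signs $\sigma_i$, and convex nondecreasing $\Phi$,
$$E\,\Phi\Bigl(\sup_f\Bigl|\sum_i\{f(X_i)-Ef(X)\}\Bigr|\Bigr)\le E\,\Phi\Bigl(2\sup_f\Bigl|\sum_i\sigma_if(X_i)\Bigr|\Bigr).$$
- *Markov's polynomial inequality.* A univariate polynomial $P$ of degree at most $m$ satisfies $\max_{[0,1]}|P'|\le2m^2\max_{[0,1]}|P|$.

Throughout, $n$ is large. The positive constants $c,C$ may change from line to line and do not depend on $n$, $\Pi$ or $\delta$. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_\infty$ for the supremum over the box. Boldface denotes a vector of sample values, so $\boldsymbol f=(f(X_i))_{i\le n}$.

Rescaling and translating the coordinates preserves $\mathcal P$ and the Mahalanobis distance, and changes only the constants in the assumptions. So we may assume that the box is $[0,1]^p$.

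Let $m$ be the largest degree occurring in $\mathcal P$. Then $\mathcal P$ contains every polynomial of degree less than $m$, and $m^p/p!\le K\le(m+1)^p$. Partition the cube into cubical cells of side
$$
h=1\big/\bigl\lceil(n/\log^2n)^{1/p}\bigr\rceil,\qquad\text{so that}\quad nh^p\sim\log^2n .
$$
By (A3),
$$
m\ge\log n-1,\qquad hm^{p+2}\le C(\log n)^{2/p}\,n^{(v(p+2)-1)/p}\longrightarrow0.
\tag{3}
$$

### Step 1. Count the points in each cell

**Lemma 2.** *There is an event $\mathcal E$, determined by the design, with $\Pr(\mathcal E)\ge1-1/n$, on which the following hold for $w=0,1$.*

(a) *Every cell contains between $cnh^p$ and $Cnh^p$ units of arm $w$.*

(b) *$\|X_i-X_j\|\le Ch$ whenever $j\in J_w(i)$.*

(c) *Each unit belongs to $J_w(i)$ for at most $C\log^2n$ indices $i$.*

*Proof.* By (A1), each count in (a) is binomial with mean of order $nh^p$. There are at most $2n$ counts. By Chernoff's bound, (a) fails with probability at most $4ne^{-c\log^2n}$.

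The covariance matrix of $X$ is positive definite. Apply Hoeffding's bound to the first and second sample moments. Except with probability $Ce^{-cn}$, the eigenvalues of the sample covariance matrix lie in $[c,C]$. In that case the Mahalanobis and Euclidean distances agree up to constant factors. Let $\mathcal E$ be the event that this and (a) both hold.

On $\mathcal E$, the cell containing $X_i$ has at least $M$ units of each arm, which gives (b). A ball of radius $Ch$ meets a bounded number of cells, so (a) and (b) give (c). ∎

### Step 2. Bound the imputation operator

Fix an arm $w$. For $y\in\mathbb R^n$, let $P_y\in\mathcal P$ minimize $\sum_{j:W_j=w}(y_j-P(X_j))^2$, and define
$$
(T_wy)_i=\frac1{|J_w(i)|}\sum_{j\in J_w(i)}y_j\;+\;\frac1{|J_w(i)|}\sum_{j\in J_w(i)}\bigl\{P_y(X_i)-P_y(X_j)\bigr\}.
\tag{4}
$$
The map $T_w$ is determined by the design and reads only the coordinates in arm $w$. It sends $(Y_i)_{i\le n}$ to $\tilde Y(w)=(\tilde Y_i(w))_{i\le n}$.

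**Lemma 3.** *On $\mathcal E$, the map $T_w$ is well defined and linear, $T_w\boldsymbol Q=\boldsymbol Q$ for every $Q\in\mathcal P$, and $\|T_w\|\le C\log n$.*

*Proof.* Let $P\in\mathcal P$. Markov's polynomial inequality, applied in each coordinate, gives
$$
|P(x)-P(x')|\le Cm^2\|P\|_\infty\|x-x'\|,\qquad x,x'\in[0,1]^p.
\tag{5}
$$
Hence $|P|\ge\|P\|_\infty/2$ on a subcube of side $c/m^2$ containing a maximizer of $|P|$. Since $hm^2\to0$, this subcube contains at least $c(hm^2)^{-p}$ cells. By (a), it contains at least $cnm^{-2p}$ units of arm $w$. Therefore
$$
\|P\|_\infty^2\le\frac{Cm^{2p}}n\sum_{j:W_j=w}P(X_j)^2.
\tag{6}
$$

In particular, $P$ is determined by its values on arm $w$. So $P_y$ is unique and linear in $y$. For $y=\boldsymbol Q$ we have $P_y=Q$, and (4) gives $T_w\boldsymbol Q=\boldsymbol Q$.

It remains to bound the two parts of (4). By Jensen's inequality and (c), the first part has squared norm at most
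$$
\sum_i\sum_{j\in J_w(i)}y_j^2\le C(\log n)^2\|y\|^2 .
$$
Least squares is an orthogonal projection, so $\sum_{j:W_j=w}P_y(X_j)^2\le\|y\|^2$. Combining (5), (6), (b) and (3), we get, for $j\in J_w(i)$,
$$
|P_y(X_i)-P_y(X_j)|\le Chm^{p+2}\frac{\|y\|}{\sqrt n}\le\frac{\|y\|}{\sqrt n}.
$$
The second part of (4) thus has norm at most $\|y\|$. ∎

### Step 3. Take a union bound

Let $\epsilon_i=Y_i-\mu_{W_i}(X_i)$. Given the design, these variables are independent, centered, and bounded by $2L$. On $\mathcal E$ we have $\tilde Y(w)=T_w(\boldsymbol\mu_w+\epsilon)$, and so
$$
n\{\hat G(\pi)-G(\pi)\}
=\underbrace{\bigl\langle\boldsymbol\pi,(T_1-I)\boldsymbol\mu_1-(T_0-I)\boldsymbol\mu_0\bigr\rangle}_{\text{bias}}
+\underbrace{\bigl\langle\boldsymbol\pi,(T_1-T_0)\epsilon\bigr\rangle}_{\text{noise}}
+\underbrace{\langle\boldsymbol\pi,\boldsymbol\tau\rangle-nG(\pi)}_{\text{sampling error}}.
\tag{7}
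$$

*Bias.* Let $Q_w\in\mathcal P$ be the Taylor polynomial of $\mu_w$ of degree $m-1$ at the center of the cube. By (A2) and $m\ge\log n-1$,
$$
\|\mu_w-Q_w\|_\infty\le\frac{(pB)^m}{m!}\le e^{-m}\le\frac L{\sqrt n}.
$$
Lemma 3 now gives
$$
\|(T_w-I)\boldsymbol\mu_w\|=\|(T_w-I)(\boldsymbol\mu_w-\boldsymbol Q_w)\|\le CL\log n .
$$
Since $\|\boldsymbol\pi\|\le\sqrt n$, the bias is at most $CL\sqrt n\log n$ in absolute value, for every $\pi$.

*Noise and sampling error.* One calculation handles both. Let $S$ be a matrix determined by the design, with $\|S\|\le\rho$. Suppose that, given the design, $\xi_1,\dots,\xi_n$ are independent, centered, and bounded by $b$. Put $U=\sup_{\pi\in\Pi}|\langle\boldsymbol\pi,S\xi\rangle|$.

Given the design, Sauer's lemma leaves at most $2(n+1)^d$ vectors $\pm S^\top\boldsymbol\pi$, each of norm at most $\rho\sqrt n$. Summing Hoeffding's bound over these vectors yields
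$$
Ee^{\theta U}\le2(n+1)^d\,e^{\theta^2b^2\rho^2n/2}\qquad\text{for all }\theta>0.
\tag{8}
$$
Set $\ell=\log(2(n+1)^d/\delta)$. Any variable $U$ satisfying (8) exceeds $b\rho\sqrt{2n\ell}$ with probability at most $\delta$: use $\Pr(U>u)\le e^{-\theta u}Ee^{\theta U}$ with $\theta=u/(b^2\rho^2n)$. We apply this twice.

- For the noise, take $\xi=\epsilon$, with $S=T_1-T_0$ on $\mathcal E$ and $S=0$ elsewhere. Here $b=2L$ and $\rho=C\log n$.
- For the sampling error, take $\xi_i=2\sigma_i\tau(X_i)$ and $S=I$. Here $b=4L$ and $\rho=1$. Symmetrization with $\Phi(u)=e^{\theta u}$ shows that $\sup_\pi|\langle\boldsymbol\pi,\boldsymbol\tau\rangle-nG(\pi)|$ also satisfies (8).

Thus, with probability at least $1-2\delta-1/n$, all three terms of (7) are at most $CL\sqrt{n\ell}\,\log n$ in absolute value, uniformly in $\pi$. Since $\hat\pi$ maximizes $\hat G$,
$$
R(\hat\pi)\le2\sup_{\pi\in\Pi}|\hat G(\pi)-G(\pi)|\le CL\log n\,\sqrt{\ell/n}.
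$$
Finally, $\ell\le2d\log n+\log(1/\delta)$ for $n\ge3$. This proves Theorem 1. ∎

## Appendix. The series length must grow

This appendix is not used above. It shows that some lower bound on $K$ is needed in Theorem A, and that $K\to\infty$ alone is not enough.

**Proposition 4.** *Let $p=20$ and $M=1$. There are a law satisfying (A1) and (A2) with $\operatorname{Var}(Y\mid X,W)=1$, a countable class with $d=1$, and a sequence $K\to\infty$ with $K=O(\log n)$, such that $\Pr(R(\hat\pi)\ge n^{-2/5})\to1$.*

For $q=10$, the right side of (1) is $O(n^{-9/20})$, so (1) fails in this example.

*Proof.* **The law.** Let $X$ be uniform on the cube, with first coordinate $Z$. Let $W$ be a fair coin and $\epsilon$ a random sign, with $X,W,\epsilon$ independent. Set $Y=Wf(Z)+\epsilon$, where $f(z)=\pm\sin6z$.

Let $f_k$ be the $L^2[0,1]$ projection of $f$ onto polynomials of degree at most $k$, and put $g_k=f-f_k$. Infinitely many Legendre coefficients of $f$ are nonzero, and nonconstant Legendre polynomials have nonzero derivatives at the endpoints. Hence $g_k'(0)\ne g_{k-1}'(0)$ infinitely often. Choose the sign of $f$ so that $g_k'(0)>0$ for infinitely many $k$.

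It suffices to prove the probability claim for each such fixed $k\ge1$, with $K=\binom{k+p}{p}$. We can then let $K$ increase through these values sufficiently slowly. Constants below may depend on $k$.

**The class.** Choose $a\in(0.2,0.8)$ with $f(a)=-1$. For rational $u\in[0,0.1]$, let $\pi_u$ be the indicator of $Z\in[0,u]\cup[a,a+10u^2]$. These sets are nested, so $d=1$. Since $|f(z)|\le6z$ and $f\le-1/2$ on $[a,a+0.1]$, we have $G(\pi_u)\le3u^2-5u^2$. As $G(\pi_0)=0$, it follows that $R(\pi_u)\ge u^2$.

**The estimator.** Put $t=1/\lfloor n^{1/10}\rfloor$ and $s=n^{-1/15}$, and write $J_1(i)=\{j(i)\}$. Lemmas 2 and 3 and the noise bound did not use the lower bound on $K$. Also, for fixed $K$, the least-squares fit to the values $f(Z_j)$ in arm $1$ is uniformly within $O_p(n^{-1/2})$ of its population version. That version is $f_k(Z)$, because the coordinates of $X$ are independent. Hence, uniformly in $u$,
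$$
\hat G(\pi_u)=\frac1n\sum_i\pi_u(X_i)\Gamma_i+o_p(t^2),\qquad \Gamma_i=f(Z_i)+g_k(Z_{j(i)})-g_k(Z_i).
$$
The $\Gamma_i$ are bounded, so $\sup_{u\le t^2}|\hat G(\pi_u)|=O_p(t^2)$. For the same reason, the interval $[a,a+10t^2]$ contributes $O_p(t^2)$ to $\hat G(\pi_t)$.

On $\mathcal E$, if $Z_i\le t$ then $Z_{j(i)}\le t+Ch\to0$. Since $g_k'(0)>0$, this gives $\Gamma_i\ge cZ_{j(i)}-Ct$. Given $(X_i,W_i)$, the probability that some other unit lies within $Ch$ of $X_i$ and has first coordinate at most $s$ is at most $Cnsh^{19}\to0$. So, of the $(1/2+o_p(1))nt$ controls with $Z_i\le t$, only $o_p(nt)$ have $Z_{j(i)}\le s$.

It follows that $\hat G(\pi_t)\ge cts-O_p(t^2)$ with probability tending to one. Since $s/t\to\infty$, with probability tending to one $\hat\pi=\pi_u$ for some $u>t^2$. Then $R(\hat\pi)\ge t^4\ge n^{-2/5}$. ∎

*Remark.* Assumption 2(iii) of [7] bounds a conditional variance $V^E(\pi)$ away from zero. It serves their central limit theorem and is used in neither proof of the regret bound. In the example it holds with probability tending to one, since on $\mathcal E$ every unit with $Z_i\in[0.45,0.55]$ contributes at least $1/n$ to $V^E(\pi)$. If it were required for every $n$ and every design, it would exclude all nonconstant policies: $M$ treated units with $\pi=1$ and $M$ controls with $\pi=0$ give $V^E(\pi)=0$.
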